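\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Prym}{\operatorname{Prym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title{Horizontal curves on Bogomolov--Guan manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Kodaira surface over an elliptic curve $E$ and a line bundle $M$ of suitable degree $n\ge3$ on $E$, one has the Bogomolov--Guan manifold $Q$. It is a simply connected non-K\"ahler holomorphic symplectic manifold of dimension $2n-2$, with a Lagrangian fibration $\Pi:Q\to|M|=\PP^{n-1}$. We determine exactly which of these manifolds contain a projective subvariety that does not lie in a fiber of $\Pi$. For each Kodaira surface this happens for a countable dense set of $M$. We prove that one such subvariety forces any two general points of $Q$ to lie on a compact curve, although $Q$ is not Moishezon. In this case the rational curves of any fixed degree in $\PP^{n-1}$ with Moishezon preimage are dense among the rational curves of that degree. We also exhibit a connected family of rational curves whose union is Zariski dense in $Q$.
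\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebraicity of a compact K\"ahler manifold can be read off from its curves. By a theorem of Campana \cite{Ca}, it is projective as soon as two general points lie on a connected curve. For a hyperk\"ahler manifold with a Lagrangian fibration even less is needed: a single curve that is not contained in a fiber forces projectivity. We call such a curve \emph{horizontal}.

The manifolds discovered by Guan \cite{Gu}, and reconstructed geometrically by Bogomolov \cite{Bo}, offer a test of how much of this survives without a K\"ahler metric. They are compact, simply connected and holomorphic symplectic, and they share many features with generalized Kummer varieties \cite{KV,KR}. One starts from a line bundle $L$ of degree $m>0$ on an elliptic curve $E$, and from the Kodaira surface
\[
S=L^\times/\lambda^{\Z},\qquad 0<|\lambda|<1 .
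\]
One then chooses a line bundle $M$ on $E$ whose degree $n\geq 3$ divides $m$. Out of the $n$-tuples of points of $S$ lying over divisors of $|M|$, one builds a manifold $Q$ of dimension $2n-2$ with a Lagrangian fibration
\[
\Pi:Q\longrightarrow |M|=\PP^{n-1}.
\]

The problem of classifying the algebraic subvarieties of $Q$ was taken up by Bogomolov, Kurnosov, Kuznetsova and Yasinsky \cite{BKKY}. They proved that $\Pi$ is the algebraic reduction of $Q$ and obtained a partial classification. The delicate case is that of a subvariety whose image in $\PP^{n-1}$ is a curve. Abubakarova, Kuznetsova and Verbitsky \cite{AKV} study this case by means of certain curves in $E\times E$, which they call quasi-diagonals. Their conclusion is that on a \emph{general} Bogomolov--Guan manifold every projective subvariety lies in a fiber. This leaves two questions: which Bogomolov--Guan manifolds are the exceptions, and how many horizontal subvarieties do they contain?

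The answer to the first question is governed by the degree zero line bundle
\begin{equation}\label{eps}
\varepsilon=L^{n}\otimes M^{-m}\in\Pic^0(E).
\end{equation}
Let us say that a line bundle is \emph{$\lambda$-torsion} if one of its positive powers admits a flat holomorphic connection with holonomy in $\lambda^\Z$. A horizontal curve gives $n$ maps from one curve to $E$. By taking norms along all of them at once, we find that $\varepsilon$ must be $\lambda$-torsion.

It turns out that this one obstruction is the only one, and that when it vanishes horizontal curves are everywhere. A general line in $|M|$ is a map $E\to\PP^1$ under which $M$ is pulled back from $\PP^1$, and this makes the preimage of the line in $Q$ algebraic. For a rational curve of higher degree there is a second obstruction, which lives in the Prym variety of a cover of $E$. As the curve moves it defines a section of a relative Prym variety. We show that this section is not torsion, but takes torsion values on a dense set.

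Our results are the following.

\begin{theorem}\label{main}
For a Bogomolov--Guan manifold $Q$ the following conditions are equivalent.

i) $Q$ contains a Moishezon subvariety which is not contained in a fiber of $\Pi$.

ii) The line bundle $\varepsilon$ is $\lambda$-torsion.

iii) For every base point free pencil $\ell\subset|M|$, the component of $\Pi^{-1}(\ell)$ dominating $\ell$ is Moishezon.

iv) Any two general points of $Q$ lie on an irreducible compact curve.

\noindent For fixed $S$ and $n$, these conditions hold for a countable dense set of $M\in\Pic^n(E)$.
\end{theorem}

In particular, Campana's criterion fails for simply connected holomorphic symplectic manifolds in every even dimension $\ge4$.

\begin{theorem}\label{dense}
Assume that $\varepsilon$ is $\lambda$-torsion, and let $k\ge2$. Let $\mathcal R_k$ be the variety, of dimension $n(k+1)-4$, of irreducible rational curves of degree $k$ in $\PP^{n-1}$.

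i) A very general member of $\mathcal R_k$ is not the image of a compact curve of $Q$.

ii) The members over which $Q$ is Moishezon are dense in $\mathcal R_k$ for the classical topology. A dense set of them is a union of families of dimension $2n-4$.
\end{theorem}

\begin{theorem}\label{rational}
Assume that $L=M^{m/n}$. Then $Q$ carries a family of smooth rational curves, parametrized by a connected manifold of dimension $2n-4$, whose union is not contained in any countable union of proper closed analytic subsets of $Q$.
\end{theorem}

These statements concern the manifolds given by Bogomolov's construction, for all values of its parameters. We do not consider their arbitrary deformations.

\section{Notation}\label{notation}

We fix $\lambda=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and we set $F=\C^*/\lambda^\Z$. Subvarieties are compact and irreducible. We use two standard facts on Moishezon spaces. Being Moishezon is invariant under generically finite surjective maps, and any two points of an irreducible Moishezon space lie on an irreducible curve.

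To a line bundle $N$ on a compact complex manifold we attach the principal $F$-bundle
\[
N_F=N^\times/\lambda^\Z .
\]
The sheaf of holomorphic maps to $F$ is $\O^*/\lambda^\Z$. Hence $N_F$ is trivial if and only if $N$ admits a flat holomorphic connection with holonomy in $\lambda^\Z$, and $N$ is $\lambda$-torsion if and only if $(N^j)_F$ is trivial for some $j\ge1$. We write
\[
N\equiv N'
\]
when $N\otimes N'^{-1}$ is $\lambda$-torsion. Notice that $N^j\equiv N'^j$, with $j\geq1$, implies $N\equiv N'$. On a smooth compact curve $C$, the $\lambda$-torsion line bundles form the image of
\begin{equation}\label{ltors}
H^1(C,\Q)+\tau H^1(C,\Q)\longrightarrow H^1(C,\O_C)/H^1(C,\Z)=\Pic^0(C).
\end{equation}
This is a countable dense subgroup.

\begin{lem}\label{norm}
Let $f:C'\to C$ be a finite map of smooth connected compact curves. Then $f^*$ and $\Nm_f$ preserve $\lambda$-torsion. A line bundle $N$ on $C$ is $\lambda$-torsion if and only if $f^*N$ is.
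\end{lem}

\begin{proof}
The assertion on $f^*$ is clear. Let $N'$ be a line bundle on $C'$. Over the preimage of a small disc in $C$, a section of $N'_F$ lifts to a nowhere vanishing section of $N'$. The norm of this lift is well defined up to $\lambda^\Z$, so we obtain a section of $(\Nm_fN')_F$. The last assertion follows from $\Nm_ff^*N=N^{\deg f}$.
\end{proof}

Let $E$, $L$, $M$, $m$ and $n$ be as in the Introduction, and let $\varpi:S=L_F\to E$ be the projection. Inside the Douady space of $n$ points of $S$ we consider
\[
W=\{Z\in S^{[n]}\ :\ \varpi_*[Z]\in|M|\}.
\]
The curve $F$ acts on $W$ with finite stabilizers, and the map $W\to|M|$ factors through $W/F$. We recall what we need of the construction.

\begin{theorem}[\cite{Bo}, \cite{BKKY}]\label{BG}
There is a simply connected holomorphic symplectic manifold $Q$ with a finite surjective map $Q\to W/F$, which is unramified over the locus where $F$ acts freely. The induced map $\Pi:Q\to|M|$ has connected fibers and is the algebraic reduction of $Q$.
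\end{theorem}

In the literature $W$ is usually described as the fiber over the origin of the sum map $S^{[n]}\to E$. The choice of an origin $o$ amounts to the choice $M=\O_E(no)$.

We denote by $U\subset|M|$ the open set of reduced divisors. Over $U$ the action of $F$ is free, and the fiber of $W/F$ over $x_1+\dots+x_n$ is the abelian variety $(S_{x_1}\times\dots\times S_{x_n})/F$. Thus $\Pi$ is smooth over $U$, with abelian varieties as fibers. If $\Gamma\subset|M|$ is an irreducible curve meeting $U$, we set
\[
Q_\Gamma=\overline{\Pi^{-1}(\Gamma\cap U)} .
\]
This is the only irreducible component of $\Pi^{-1}(\Gamma)$ which dominates $\Gamma$.

\section{Lifting curves}\label{lifting}

In this section we translate the problem into one about line bundles on curves. A reduction of this kind underlies both \cite{BKKY} and \cite{AKV}. We give the proofs, since we need the precise role of $\lambda$.

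It is convenient to order the points. Set
\[
A=\{(x_1,\dots,x_n)\in E^n:\ x_1+\dots+x_n\in|M|\},\qquad P=(\varpi^n)^{-1}(A)/F .
\]
If $L_i$ is the pull-back of $L$ to $A$ under the $i$-th projection, then $P\to A$ is the fiber product of the principal bundles
\begin{equation}\label{P}
(L_i\otimes L_1^{-1})_F,\qquad i=2,\dots,n .
\end{equation}
The Hilbert--Chow morphism induces a surjective holomorphic map
\[
h:Q\longrightarrow P/\mathfrak S_n
\]
over $A/\mathfrak S_n=|M|$, which is finite over $U$.

\begin{lem}\label{dimone}
If $Z\subset Q$ is a Moishezon subvariety, then $\dim\Pi(Z)\le1$.
\end{lem}

\begin{proof}
Choose a smooth projective variety $Z'$ with a map to $P$ whose image in $P/\mathfrak S_n$ is $h(Z)$. The bundles (\ref{P}) become trivial on $Z'$. Hence the pull-backs of the $L_i$ all have the same class $c\in H^2(Z',\Q)$, and $c^2=0$ because $L_1$ comes from a curve. The ample bundle $L_1\otimes\dots\otimes L_n$ therefore pulls back to a class of square zero, so the image of $Z'$ in $A$ has dimension at most one.
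\end{proof}

\begin{prop}\label{criterion}
Let $\Gamma\subset|M|$ be an irreducible curve meeting $U$. Let $\Gamma'$ be a smooth connected compact curve with a map $(x_1,\dots,x_n):\Gamma'\to A$ whose image in $|M|$ is $\Gamma$. The following are equivalent.

a) $Q_\Gamma$ is Moishezon.

b) $\Gamma$ is the image of a compact curve of $Q$.

c) $x_i^*L\equiv x_1^*L$ for all $i$.
\end{prop}

\begin{proof}
Let $P'=P\times_A\Gamma'$. The spaces $P'$ and $Q_\Gamma$ map onto the same subvariety of $P/\mathfrak S_n$, and both maps are finite over $U$. So a) says that $P'$ is Moishezon, and b) says that $P'$ contains a compact curve dominating $\Gamma'$. It is then clear that a) implies b).

If b) holds, the bundles (\ref{P}) acquire sections on a finite cover of $\Gamma'$, and c) follows from Lemma \ref{norm}. If c) holds, then for some $j\geq 1$ multiplication by $j$ in the fibers is a finite map from $P'$ onto the trivial bundle $\Gamma'\times F^{n-1}$. Thus $P'$ is projective.
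\end{proof}

\begin{defin}
A curve $\Gamma$ satisfying the conditions of Proposition \ref{criterion} is called liftable.
\end{defin}

By Lemma \ref{dimone} and Proposition \ref{criterion}, a subvariety of $Q$ meeting $\Pi^{-1}(U)$ is Moishezon if and only if its image is a point or a liftable curve.

\section{The obstruction and the case of lines}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that i) implies ii). A Moishezon subvariety not contained in a fiber contains a horizontal curve $Z$. We do not assume that $\Pi(Z)$ meets $U$. Let $\Gamma'$ be the normalization of a curve in $P$ lying over $h(Z)$, and let $x_1,\dots,x_n:\Gamma'\to E$ be the induced maps. The bundles (\ref{P}) have sections over $\Gamma'$, so that
\begin{equation}\label{congr}
x_i^*L\equiv x_1^*L,\qquad i=1,\dots,n .
\end{equation}
In particular all the $x_i$ have the same degree $k$, and $k>0$ because $Z$ is horizontal.

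For every point $y\in\Gamma'$ the divisor $x_1(y)+\dots+x_n(y)$ belongs to $|M|$. By linearity, every line bundle $N$ on $\Gamma'$ satisfies
\begin{equation}\label{sumnorm}
\bigotimes_{i=1}^n\Nm_{x_i}(N)=M^{\deg N}.
\end{equation}
We apply $\Nm_{x_i}$ to (\ref{congr}) and multiply over $i$. Using Lemma \ref{norm} and (\ref{sumnorm}), we get
\[
L^{nk}=\bigotimes_i\Nm_{x_i}(x_i^*L)\equiv\bigotimes_i\Nm_{x_i}(x_1^*L)=M^{mk}.
\]
Thus $\varepsilon^k$, and with it $\varepsilon$, is $\lambda$-torsion.

Next we show that ii) implies iii). A base point free pencil $\ell$ defines a map $\varphi:E\to\ell=\PP^1$ of degree $n$, with $M=\varphi^*\O(1)$. The members of $\ell$ are the fibers of $\varphi$, so $\ell$ meets $U$. Let $\rho:\Gamma'\to\PP^1$ be the Galois closure of $\varphi$, and let $x_1,\dots,x_n:\Gamma'\to E$ be the maps with $\varphi\circ x_i=\rho$. Then
\[
x_i^*L^n\equiv x_i^*M^m=\rho^*\O(m),
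\]
and the right hand side does not depend on $i$. By Proposition \ref{criterion}, $Q_\ell$ is Moishezon.

Assume now iii). Let $q_1,q_2\in Q$ be such that the divisors $\Pi(q_1)$ and $\Pi(q_2)$ are reduced and disjoint. They span a base point free pencil $\ell$, and both points lie on the irreducible Moishezon space $Q_\ell$. This gives iv), and it is clear that iv) implies i).

Finally, $M\mapsto\varepsilon$ is a finite covering $\Pic^n(E)\to\Pic^0(E)$, and the $\lambda$-torsion subgroup of $\Pic^0(E)$ is countable and dense.
\end{proof}

\section{Rational curves of higher degree and Prym varieties}

Throughout this section $\varepsilon$ is $\lambda$-torsion and $k\ge2$.

\subsection{The second obstruction}
Set $Y=E\times\PP^1$ and consider the very ample line bundle
\[
\mathcal L=M\boxtimes\O(k).
\]
Let $\T\subset|\mathcal L|$ be the locus of smooth curves, so that $\dim\T=n(k+1)-1$. A curve $C\in\T$ has genus $n(k-1)+1$, and it has two projections
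\[
p:C\longrightarrow E,\qquad \pi:C\longrightarrow\PP^1,
\]
of degrees $k$ and $n$ respectively. The assignment $t\mapsto p_*\pi^*(t)$ is a map $\PP^1\to|M|$ of degree $k$, whose image $\Gamma_C$ meets $U$. A general map of degree $k$ arises in this way, and it is birational onto its image because $n\geq3$. We may therefore identify a Zariski open subset of $\mathcal R_k$ with the quotient by $PGL_2$ of a Zariski open subset of $\T$.

By the Lefschetz theorem, $H_1(C,\Z)\to H_1(E,\Z)$ is surjective. Hence
\[
\Prym(C/E)=\ker\big(\Nm_p:\Pic^0(C)\to\Pic^0(E)\big)
\]
is connected, of dimension
\[
g=n(k-1).
\]
Its lattice $H$ is the lattice of vanishing cycles of $C\subset Y$. The monodromy group of the family over $\T$ is Zariski dense in the symplectic group of $H_\C$ \cite[Th\'eor\`eme 4.4.1]{De}. In particular, the relative Prym variety over $\T$ has geometrically simple generic fiber.

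Consider the degree zero line bundle
\[
R_C=p^*M\otimes\pi^*\O(-k).
\]
Since $\Nm_p\pi^*\O(1)=M$, we have $R_C\in\Prym(C/E)$. We denote by $R$ the resulting section of the relative Prym variety.

\begin{lem}\label{second}
The curve $\Gamma_C$ is liftable if and only if $R_C$ is $\lambda$-torsion.
\end{lem}

\begin{proof}
Let $\rho:\Gamma'\to\PP^1$ be the Galois closure of $\pi$. Let $y_1,\dots,y_n:\Gamma'\to C$ be the maps over $\PP^1$, and set $x_i=p\circ y_i$. Then
\[
x_i^*L^n\equiv x_i^*M^m=y_i^*R_C^{\,m}\otimes\rho^*\O(km).
\]
By Proposition \ref{criterion}, $\Gamma_C$ is liftable if and only if $y_i^*R_C\equiv y_1^*R_C$ for all $i$. On the other hand,
\[
\bigotimes_i y_i^*R_C=\rho^*\Nm_\pi(R_C)
\]
is trivial, since $\Nm_\pi(R_C)$ has degree zero on $\PP^1$. So the congruences hold if and only if all the $y_i^*R_C$ are $\lambda$-torsion. We conclude by Lemma \ref{norm}.
\end{proof}

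\subsection{The variation of the section}

\begin{lem}\label{nontorsion}
The section $R$ is not torsion.
\end{lem}

\begin{proof}
We first check that the non-integral members of $|\mathcal L|$ have codimension at least two. Consider sums $C_1+C_2$, where $C_i\in|M_i\boxtimes\O(k_i)|$ and $\deg M_i=n_i$. If $n_1,n_2>0$, then, allowing one parameter for $M_1$, these sums have codimension at least $n_1k_2+n_2k_1\ge k\ge2$. If $n_1=0$, then $M_1$ is trivial and $k_1\geq1$, and the codimension is at least $(n-1)k_1\ge2$.

Let $\mathcal C\subset Y\times|\mathcal L|$ be the universal curve. It is a projective bundle over $Y$, and
\[
\Pic(\mathcal C)=\Pic(Y)\oplus\Pic(|\mathcal L|).
\]
By the above count, every divisor of $\mathcal C$ which does not dominate $|\mathcal L|$ is pulled back from $|\mathcal L|$. If $R$ were torsion, a positive power of $M\boxtimes\O(-k)$ would be trivial on the generic fiber of $\mathcal C\to|\mathcal L|$. It would then lie in the second summand, and so be trivial on $Y$. This is absurd.
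\end{proof}

\begin{lem}\label{variation}
As $C$ moves in $\T$, the pairs formed by the polarized abelian variety $\Prym(C/E)$ and the point $R_C$ depend on at least $g$ moduli.
\end{lem}

\begin{proof}
For $k\geq2$ the K\"unneth formula gives $H^1(Y,M^{-1}\boxtimes\O(1-k))=0$. Hence
\begin{equation}\label{pencil}
h^0(C,\pi^*\O(1))=2 .
\end{equation}
Consider an irreducible subvariety of $\T$ along which the pair is constant. There the Jacobian of $C$ is isogenous to the fixed variety $\Prym(C/E)\times E$. By Torelli's theorem the curve $C$ is constant, and after a finite base change we may trivialize the family.

The map $p$ is then constant up to translations of $E$, so it depends on at most one parameter. Given $p$ and $R_C$, there are finitely many possibilities for $\pi^*\O(1)$, since its $k$-th power is $p^*M\otimes R_C^{-1}$. By (\ref{pencil}), each of them determines $\pi$ up to $PGL_2$. Our subvariety therefore has dimension at most $4$. The number of moduli is at least $n(k+1)-5$, which exceeds $n(k-1)$ because $n\ge3$.
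\end{proof}

Over a small ball $B\subset\T$ we trivialize the lattice $H$. The Prym variety over $b\in B$ is then $H_\C/(\mathcal F_b+H)$, where $\mathcal F_b$ is the Hodge subspace. The section $R$ lifts to a holomorphic section
\[
\nu(b)\in H_\C/\mathcal F_b .
\]
The isomorphisms $H_{\mathbb R}\cong H_\C/\mathcal F_b$ turn $\nu$ into a real analytic map $\beta:B\to H_{\mathbb R}$, called the Betti map. Its use in producing torsion points is by now standard (see \cite{ACZ} and, for Lagrangian fibrations, \cite{Vo}). We need the following case of Gao's formula for its rank.

\begin{theorem}[Gao \cite{Ga}]\label{gao}
Consider a polarized abelian scheme of relative dimension $g$ over a smooth irreducible complex variety, with geometrically simple generic fiber. Consider a non-torsion section, and let $\delta$ be the dimension of its image in the universal abelian variety. Then the generic real rank of its Betti map is $2\min(\delta,g)$.
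\end{theorem}

\begin{proof}[Proof of Theorem \ref{dense}]
We begin with ii). By Lemmas \ref{nontorsion} and \ref{variation} and Theorem \ref{gao}, the map $\beta$ is a submersion on a dense open subset $B^\circ\subset B$. Hence $B^\circ\cap\beta^{-1}(H_\Q)$ is dense in $B$. At its points $R_C$ is torsion, so $\Gamma_C$ is liftable by Lemma \ref{second}.

For $\gamma\in H_\C$, set
\[
B_\gamma=\{b\in B\ :\ \nu(b)=\gamma \bmod \mathcal F_b\}.
\]
This is a closed complex analytic subset of $B$, and it equals $\beta^{-1}(\gamma)$ when $\gamma$ is real. For rational $\gamma$, its intersection with $B^\circ$ is thus a complex submanifold of codimension $g$, that is, of dimension $2n-1$. It is locally invariant under $PGL_2$, so it gives a family of dimension $2n-4$ in $\mathcal R_k$.

We now prove i). The Hodge structure $H^1(C,\Q)$ is the direct sum of $H_\Q$ and $p^*H^1(E,\Q)$. By (\ref{ltors}) and Lemma \ref{second}, the liftable locus in $B$ is the union of the countably many sets $B_\gamma$ with $\gamma\in H_\Q+\tau H_\Q$. It suffices to show that none of them is the whole of $B$.

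Suppose that $B_\gamma=B$. By analytic continuation, $\nu=\gamma \bmod\mathcal F_b$ at every point $b$ of the universal cover of $\T$. Since $R$ is single valued, for every element $u$ of the monodromy group there is $h_u\in H$ such that
\[
u\gamma-\gamma-h_u\in\bigcap_b\mathcal F_b .
\]
This intersection, taken over the universal cover, is a proper monodromy invariant subspace of $H_\C$, so it is zero. Thus $(u-1)\gamma\in H$ for all $u$. The monodromy has no non-zero invariant vector, so these rational linear equations determine $\gamma$, and $\gamma\in H_\Q$. But then $R$ is torsion, contrary to Lemma \ref{nontorsion}.
\end{proof}

\section{A Zariski dense family of rational curves}

In this section we assume that $L=M^d$, where $d=m/n$. On any Kodaira surface of degree $m$ this can be arranged by a suitable choice of $M$. The lines of Theorem \ref{main} then admit explicit lifts.

\begin{proof}[Proof of Theorem \ref{rational}]
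Let $G$ be the variety of base point free pencils in $|M|$. It is open in the Grassmannian of lines, so it is smooth and connected of dimension $2n-4$. Let
\[
I=\{(\ell,D)\ :\ \ell\in G,\ D\in\ell\}
\]
be the tautological $\PP^1$-bundle. Given $(\ell,D)$, choose a basis $s,s'\in H^0(M)$ of the pencil such that $D$ is the divisor of $s$. Near $D$ the section $s'$ does not vanish, so $s'^d$ defines a local section of $\varpi:S\to E$. It carries the scheme $D$ to a subscheme $Z\subset S$ of length $n$, and $Z\in W$.

A different choice of $s'$ multiplies $s'_{|D}$ by a constant, and so it moves $Z$ by an element of $F$. We obtain a holomorphic map $I\to W/F$. Since $Z$ has at most one point on each fiber of $\varpi$, its stabilizer in $F$ is trivial. By Theorem \ref{BG}, the map $I\times_{W/F}Q\to I$ is a finite unramified covering. Let $I'$ be one of its connected components. It is a $\PP^1$-bundle over a connected finite covering of $G$, and it comes with a map
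\[
e:I'\longrightarrow Q .
\]
The composition $\Pi\circ e$ maps each fiber of $I'$ isomorphically onto a line. This is the required family.

We claim that $e(I')$ is Zariski dense. Suppose it is not, and let $D=x_1+\dots+x_n\in U$ be general, with equation $s$. By the residue theorem, the image of $H^0(M)$ in $\bigoplus M_{x_i}\cong\C^n$ is a hyperplane
\[
c_1y_1+\dots+c_ny_n=0,\qquad c_i\neq0\ \text{ for all } i.
\]
Let $V$ be the corresponding hypersurface of the torus $T=(\C^*)^n/\C^*$. Its points are the pencils of $G$ passing through $D$. The fiber of $W/F$ over $D$ is $F^n/F$, and the image of $I$ in this fiber is the image of $V$ under the covering map
\[
T\longrightarrow F^n/F,\qquad (y_i)\longmapsto(y_i^d).
\]
By our assumption, and because $I'\to I$ is surjective, this image is contained in a divisor of the abelian variety $F^n/F$.

The preimage $\Theta\subset T$ of this divisor is a closed analytic hypersurface. It is invariant under multiplication of $y_1$ by $\lambda$, so it contains the pairwise distinct irreducible hypersurfaces
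\[
V_j=\{\lambda^jc_1y_1+c_2y_2+\dots+c_ny_n=0\},\qquad j\ge0 .
\]
Since $n\ge3$, there is a point of $T$ with $c_2y_2+\dots+c_ny_n=0$. Every neighborhood of this point meets $V_j$ for all large $j$. This contradicts the local finiteness of the irreducible components of $\Theta$, and the claim is proved.

It follows that the preimage in the connected manifold $I'$ of a proper closed analytic subset of $Q$ is nowhere dense. By Baire's theorem, countably many such preimages cannot cover $I'$.
\end{proof}

\section{Further remarks}

1) The hypothesis on base points in Theorem \ref{main} is necessary. If a pencil meeting $U$ has a base point, then some of the maps $x_i$ in Proposition \ref{criterion} are constant and some are not. The bundles $x_i^*L$ have different degrees, and the pencil is not liftable.

2) The curves in $E\times E$ on which $M\boxtimes M^{-1}$ is torsion can move in continuous families. Let $\varphi:E\to\PP^1$ be given by a base point free pencil in $|M|$. The bundle $\O(1,-1)$ is trivial on the graph of any automorphism of $\PP^1$. Hence $M\boxtimes M^{-1}$ is trivial on the preimage of that graph under $\varphi\times\varphi$. The same mechanism produces the families of liftable lines in Theorem \ref{main}.

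3) Proposition \ref{criterion} applies to curves of any genus, and when $\varepsilon$ is not $\lambda$-torsion none of them is liftable. When $\varepsilon$ is $\lambda$-torsion, we have described the distribution of liftable curves only in genus zero. We do not know it in higher genus.

\end{document}
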